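# A short proof of the hardness of approximating Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidhuber, Reilly, Zanardi, Lloyd and Lauda showed that the Betti numbers of Khovanov homology are DQC1-hard to approximate for trace closures of braids, BQP-hard to approximate for plat closures, and #P-hard to compute exactly. Their argument imports three separate hardness theorems for the Jones polynomial.

We derive all three statements from one elementary reduction from the permanent, assuming no hardness result about knots or graph polynomials. The reduction proves more: on $n$ strands, estimation up to additive error $2^n$ is already #P-hard, even for positive braids whose closure is a knot.

## 1 Introduction

Khovanov homology [1] assigns to a link $K$ a table of Betti numbers $\beta_{i,j}(K)$, whose alternating sums are the coefficients of the Jones polynomial. Quantum computers can additively approximate certain values of that polynomial [2], so it is natural to ask how hard it is to approximate the table.

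**Three hardness statements.** Schmidhuber et al. [3, Section 5.2] proved the following. The input is a bidegree $(i,j)$ and a braid with $n$ strands and $\mathrm{poly}(n)$ crossings. Put $d=2\cos(\pi/5)$ and $\epsilon=1/\mathrm{poly}(n)$.

- **(a)** For the trace closure, estimating $\beta_{i,j}$ within $\epsilon d^{\,n-1}$ is DQC1-hard.
- **(b)** For the plat closure, estimating $\beta_{i,j}$ within $\epsilon d^{\,n/2-1}$ is BQP-hard.
- **(c)** Computing $\beta_{i,j}$ exactly is #P-hard.

This is the theorem we reprove. The same paper proposes a quantum algorithm, conditional on a spectral gap and on thermalization, which we do not discuss.

**Hardness through quantum universality.** The proof in [3] passes each statement to a theorem about the Jones polynomial. Part (a) rests on Shor and Jordan [4], and part (b) on Freedman, Larsen and Wang [5] and Aharonov and Arad [6]. These works encode qubits in a braid group representation, prove that its image is dense, and compile circuits with the Solovay–Kitaev theorem. Part (c) rests on Kuperberg [7], who also uses $\mathsf{PostBQP}=\mathsf{PP}$. An older route to (c) goes through the hardness of the planar Tutte polynomial [8, 9].

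### 1.1 Results

We show that all three problems are #P-hard, which implies (a), (b) and (c). None of the machinery above is needed. The proof has three steps.

**From the permanent to random routings.** Match incoming to outgoing edges at random at each vertex of a directed graph. The expected number of invariant edge sets, for a few explicit graphs, determines a given permanent (Section 3.1).

**From random routings to the Jones polynomial.** A crossing acts on two bits through a matrix depending on a variable $t$. It sorts them at $t=0$ and swaps them at $t=1$. These two facts let us read the expectation above from the Jones polynomial of one braid (Sections 3.2 and 3.3).

**From exact values to approximations.** Tying a trefoil into a knot costs one strand, which doubles an allowed error of $2^n$. Near $t=-1$ it more than doubles the Jones polynomial. After enough trefoils, rounding removes the error (Section 4.2).

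From knot theory we use only the trace formula for the Jones polynomial and the Euler characteristic of Khovanov homology. From complexity theory we use the #P-hardness of the permanent and the inclusions $\mathsf{DQC1}\subseteq\mathsf{BQP}\subseteq\mathsf P^{\#\mathsf P}$.

### 1.2 Related work

The passage from estimates of Betti numbers to estimates of the Jones polynomial is that of [3]. Twisting followed by interpolation goes back to Jaeger, Vertigan and Welsh [8], and Kuperberg [7] rescales the Jones polynomial by known factors to prove hardness of approximation.

The quantity in Section 3.1 is a normalized value of Martin's circuit partition polynomial. Its hardness is due to Ellis-Monaghan and Sarmiento [10]. Moore and Russell [11] express it as a network of symmetrizers, a viewpoint we use, and deduce its hardness from [9]. We give a direct reduction instead.

Our crossing matrix is the "bowling ball" matrix of Jones [12] and Bigelow [13]. Lemma 3 is the known convergence of full twists to the Jones–Wenzl projector; see Rozansky [14]. Our proof of it treats the twist as a Markov chain, as Diaconis and Ram do [15]. Finally, Kelomäki and Schütz [16] observe that exponentially large Betti numbers obstruct the algorithm of [3]. The same kind of growth drives Section 4.2.

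## 2 Background on Khovanov homology

### 2.1 Braids

A braid on $n$ strands is given as a word in $\sigma_1^{\pm1},\dots,\sigma_{n-1}^{\pm1}$, with one crossing per letter. It is *positive* if no inverse occurs. The *trace closure* $\hat b$ joins each top endpoint to the corresponding bottom endpoint. It is a knot exactly when the permutation of $b$ is an $n$-cycle. For even $n$, the *plat closure* instead joins positions $2a-1$ and $2a$ at both ends.

The trace closure of a word with $n$ strands and $m$ crossings is also the plat closure of a word with $2n$ strands and $3m$ crossings. To see this, run the $a$-th closing arc behind the braid, slightly to the right of position $a$. Each original crossing now takes place in front of one closing arc, which adds two crossings.

### 2.2 Jones polynomial

Define an operator on two bits by

$$
R|00\rangle=|00\rangle,\quad R|11\rangle=|11\rangle,\quad R|01\rangle=|10\rangle,\quad R|10\rangle=t|01\rangle+(1-t)|10\rangle .
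$$

It preserves the Hamming weight $|x|$, its columns sum to $1$, and $R^2=(1-t)R+t$. Let $R_a$ denote $R$ acting on bits $a$ and $a+1$. For a positive word $b$ with $n$ strands and $m$ crossings, let $R(b)$ be the product obtained by replacing each $\sigma_a$ with $R_a$. Put

$$
\operatorname{Tr}_t X=\sum_{x\in\{0,1\}^n}t^{|x|}\langle x|X|x\rangle,\qquad f_b(t)=\operatorname{Tr}_t R(b).
$$

Then $f_b$ is an integer polynomial of degree at most $n+m$. For any operator $X$ on $n$ bits, summing over an extra bit gives

$$
\operatorname{Tr}_t(X\otimes 1)=(1+t)\operatorname{Tr}_tX,\qquad \operatorname{Tr}_t\big((X\otimes1)R_n\big)=\operatorname{Tr}_tX. \tag{2.1}
$$

Normalize the Jones polynomial so that the unknot has value $q+q^{-1}$. The standard trace formula [12, 17] reads

$$
J(\hat b)=q^{\,m-n}f_b(q^2). \tag{2.2}
$$

To match conventions, set $t=q^2$. The operators $E_a=(1-R_a)/q$ satisfy the Temperley–Lieb relations with loop value $q+q^{-1}$. By (2.1), $q^{-n}\operatorname{Tr}_t$ evaluates the closure of a crossingless diagram. The identity $R_a=1-qE_a$ is Kauffman's skein relation, and $q^m$ is the writhe correction.

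### 2.3 Khovanov homology

Write $\beta_{i,j}(K)=\dim Kh^{i,j}(K;\mathbb C)$. These numbers are link invariants, and $J(K)=\sum_{i,j}(-1)^iq^j\beta_{i,j}(K)$ [1]. The complex of a diagram with $m$ crossings, all positive, lies in homological degrees $0,\dots,m$. Hence the coefficient of $t^a$ in $f_b$ is

$$
[t^a]f_b=\sum_{i=0}^m(-1)^i\,\beta_{i,\;m-n+2a}(\hat b). \tag{2.3}
$$

## 3 From the permanent to the Jones polynomial

### 3.1 Random routings

An *Eulerian digraph* $\Gamma$ is a connected directed multigraph in which every vertex $v$ has equal in-degree and out-degree $r_v\ge1$. A *routing* is a permutation $\pi$ of the edges that sends each edge entering a vertex to an edge leaving it. A uniformly random routing thus consists of an independent uniform bijection at each vertex. Define

$$
Z(\Gamma)=\mathbb E\,2^{c(\pi)},
$$

where $c(\pi)$ is the number of cycles of $\pi$. Equivalently, $Z(\Gamma)$ is the expected number of $\pi$-invariant sets of edges.

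**Lemma 1.** *The permanent of a $0/1$ matrix can be computed in polynomial time with an oracle for $Z$.*

*Proof.* Let $A$ be a $p\times p$ matrix with entries in $\{0,1\}$, and let $r>p$. Take vertices $u_1,\dots,u_p,v_1,\dots,v_p$ and a hub $h$. Draw *inner* edges $v_i\to u_i$ for all $i$, and $u_i\to v_j$ whenever $A_{ij}=1$. Add edges to and from the hub until every other vertex has in-degree and out-degree $r$. Every other vertex is then adjacent to the hub, whose in-degree and out-degree both equal $r_h=2pr-p-\sum A_{ij}$. So the resulting graph $\Gamma_r$ is Eulerian.

Fix the bijections away from the hub. They divide the edges into some number $c_0$ of cycles of inner edges, and $r_h$ trails from the hub to itself. The bijection at the hub induces a uniform permutation of these trails. A uniform permutation of $r_h$ objects has, on average, one invariant subset of each size $0,\dots,r_h$. Therefore

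$$
Z(\Gamma_r)=(r_h+1)\,\mathbb E\,2^{c_0}.
$$

Now $2^{c_0}$ counts the invariant sets of inner edges. Such a set enters each vertex as often as it leaves it. Only one inner edge enters $u_i$ and only one leaves $v_i$, so the set is a union of vertex-disjoint directed cycles.

These unions correspond to pairs $(I,\tau)$, where $I\subseteq\{1,\dots,p\}$ and $\tau$ is a permutation of $I$ with $A_{i,\tau(i)}=1$ for all $i\in I$. The union passes through $2|I|$ vertices, so it is invariant with probability $r^{-2|I|}$. Writing $A_I$ for the principal submatrix on $I$, we obtain

$$
\frac{Z(\Gamma_r)}{r_h+1}=\sum_I \operatorname{per}(A_I)\,r^{-2|I|}. \tag{3.1}
$$

The right side is a polynomial in $r^{-2}$ of degree at most $p$, and its coefficient in degree $p$ is $\operatorname{per}A$. Interpolate it from $r=p+1,\dots,2p+1$. ∎

**Example 2.** For $A=(1)$ and $r=2$, the graph is a triangle with edges in both directions. Among its eight routings, three have one cycle, four have two, and one has three. So $Z=30/8=3(1+\tfrac14)$, as (3.1) predicts.

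### 3.2 Full twists

The full twist on $r$ strands is $\theta_r=(\sigma_1\cdots\sigma_{r-1})^r$. Its permutation is the identity.

For $y\in\{0,1\}^r$, let $\operatorname{inv}(y)$ count the pairs $a<a'$ with $y_a=0$ and $y_{a'}=1$. Put $[r]!=\prod_{j=1}^r(1+t+\dots+t^{j-1})$, and recall the Gaussian binomial identity [18, Section 1.7]

$$
\sum_{|y|=w}t^{\operatorname{inv}(y)}=\frac{[r]!}{[w]!\,[r-w]!}.
$$

It shows that the operator

$$
\Pi_r|x\rangle=\frac{[w]!\,[r-w]!}{[r]!}\sum_{|y|=w}t^{\operatorname{inv}(y)}|y\rangle,\qquad w=|x|,
$$

has column sums $1$. The entries of $[r]!\,\Pi_r$ are integer polynomials of degree at most $\binom w2+\binom{r-w}2+w(r-w)=\binom r2$. At $t=1$, the operator $\Pi_r$ is the average of all permutations of the $r$ bits. Since $[r]!$ has constant term $1$, we may also regard the entries of $\Pi_r$ as power series in $t$.

**Lemma 3.** *For every $k\ge1$, we have $R(\theta_r)^k\equiv\Pi_r \pmod{t^k}$.*

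*Proof.* Write $S=R(\theta_r)$ and $\Pi=\Pi_r$. The vector $\Pi|x\rangle$ depends only on $|x|$, while $S$ and $\Pi$ preserve Hamming weight and have column sums $1$. Thus $\Pi S=\Pi^2=\Pi$.

Changing an adjacent $10$ to $01$ adds one inversion. So on any two adjacent bits, $\Pi|x\rangle$ is a combination of $|00\rangle$, $|11\rangle$ and $|10\rangle+t|01\rangle$. All three are fixed by $R$, and hence $S\Pi=\Pi$. By induction,

$$
S^k-\Pi=(S-\Pi)^k .
$$

At $t=0$, the operator $R$ sorts two bits, so $S$ performs $r$ passes of bubble sort. It therefore sends every string of weight $w$ to $1^w0^{r-w}$. At $t=0$, so does $\Pi$. Thus $t$ divides $S-\Pi$, and the lemma follows. ∎

### 3.3 Encoding a graph as a braid

**Proposition 4.** *Given an Eulerian digraph $\Gamma$, one can construct in polynomial time a positive word $b$ such that $\hat b$ is a knot and $Z(\Gamma)$ can be computed from $f_b$ in polynomial time.*

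*Proof.* Number the edges $1,\dots,n$ so that the edges entering each vertex form a consecutive block. Identify sets of edges with strings in $\{0,1\}^n$. Let $G$ be the group of permutations preserving every block. An Euler circuit gives a routing $\pi_0$ that is an $n$-cycle, and the routings are exactly the permutations $\pi_0\gamma$ with $\gamma\in G$.

Write $\pi_0$ as a product of at most $\binom n2$ adjacent transpositions, and let $b_0$ be the corresponding positive word. Let $\theta$ be the product of the full twists on the blocks, and set

$$
b=b_0\,\theta^{\,n^2+1}.
$$

This word has $O(n^4)$ letters and permutation $\pi_0$, so its closure is a knot. Define

$$
\Pi=\bigotimes_v\Pi_{r_v},\qquad Q=\prod_v[r_v]!,\qquad N=Q\cdot\operatorname{Tr}_t\big(R(b_0)\Pi\big).
$$

Then $N$ is a polynomial of degree at most $n+\binom n2+\sum_v\binom{r_v}2\le n^2$. Lemma 3 gives $N\equiv Qf_b\pmod{t^{n^2+1}}$. So we obtain $N$ by discarding the terms of $Qf_b$ of degree greater than $n^2$.

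At $t=1$, $\operatorname{Tr}_t$ is the ordinary trace, $R(b_0)$ permutes the bits by $\pi_0$, and $\Pi$ averages over $G$. Hence

$$
\frac{N(1)}{Q(1)}=\frac1{|G|}\sum_{\gamma\in G}\#\{x:\pi_0\gamma x=x\}=Z(\Gamma).\qquad ∎
$$

**Example 5.** For one vertex with two loops, $b=\sigma_1^{11}$ and $f_b=1+t+t^2-t^{12}$. Here $Q=1+t$, and truncation gives $N=(1+t)(1+t+t^2)$. Thus $N(1)/Q(1)=3$, which is the average of $2^1$ and $2^2$ over the two routings.

## 4 The computational complexity of Khovanov homology

### 4.1 Preliminaries

Hardness is with respect to polynomial-time Turing reductions. This is also the notion needed in [3], where many estimates are combined classically. An *estimator with error $e$* returns, on each query, a rational number of polynomial bit length within $e$ of the requested Betti number. The reduction must work for every such estimator.

We use two standard facts. Computing the permanent of a $0/1$ matrix is #P-hard [19]. Also, $\mathsf{DQC1}\subseteq\mathsf{BQP}\subseteq\mathsf P^{\#\mathsf P}$, for promise problems as well as languages. The first inclusion holds because a quantum computer can prepare maximally mixed qubits, and the second is due to Bernstein and Vazirani [20].

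### 4.2 Removing the additive error

Call a braid word *admissible* if it is positive, its trace closure is a knot, and it has at most four times as many crossings as strands.

**Proposition 6.** *Suppose we have an estimator for trace closures of admissible words, with error $2^s$ on words with $s$ strands. Then $f_b$ can be computed exactly in polynomial time for every positive word $b$ whose trace closure is a knot.*

*Proof.* Let $b$ have $n$ strands and $m$ crossings. The quadratic relation for $R$ gives $R^3=(1-t+t^2)R+(t-t^2)$. By (2.1), adding a strand and appending $\sigma_n^3$ therefore multiplies $f_b$ by

$$
g(t)=(1-t+t^2)+(t-t^2)(1+t)=1+t^2-t^3 .
$$

Put $D=n+m$ and $k=CD^2$, for a sufficiently large absolute integer constant $C$. The word

$$
b'=b\,\sigma_n^3\sigma_{n+1}^3\cdots\sigma_{n+k-1}^3
$$

has $n+k$ strands and $m+3k\le 4k$ crossings. Its permutation is a single cycle, so it is admissible. Moreover, $f_{b'}=g^kf_b$.

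Use (2.3) to estimate the coefficients of $f_{b'}$ in degrees $0,\dots,D+3k$. Polynomially many queries produce a polynomial $F$ whose coefficients differ from those of $g^kf_b$ by at most $(m+3k+1)2^{n+k}$.

Consider the $D+1$ points $z=-a/(10D)$, where $a=8D,\dots,9D$. They lie in $[-0.9,-0.8]$, so

$$
\sum_{j\ge0}|z|^j\le10,\qquad g(z)\ge1+0.8^2+0.8^3>2.1 .
$$

Consequently,

$$
(10D)^D\left|\frac{F(z)}{g(z)^k}-f_b(z)\right|\le 10\,(m+3k+1)\,2^n(10D)^D\Big(\frac{2}{2.1}\Big)^k<\frac12 .
$$

The last inequality holds for large $C$ because $2^n(10D)^D\le 20^{D^2}$; the value $C=300$ suffices.

Since $\deg f_b\le D$, the number $(10D)^Df_b(z)$ is an integer. Rounding $(10D)^DF(z)/g(z)^k$ recovers it exactly. We now know $f_b$ at $D+1$ points and can interpolate. All the arithmetic is on rational numbers of polynomial bit length. ∎

### 4.3 Hardness results

**Theorem 7.** *For braids with $n$ strands and at most $6n$ crossings, it is #P-hard to estimate the Betti numbers of Khovanov homology*

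1. *of the trace closure, up to additive error $2^n$;*
2. *of the plat closure, up to additive error $2^{n/2}$.*

*Both statements hold even when the closure is a knot, and the first even when the braid is also positive.*

*Proof.* Given an estimator as in (1), Proposition 6 computes $f_b$ for the words constructed in Proposition 4. This gives an oracle for $Z$, and Lemma 1 then computes the permanent. Only admissible words are queried.

For (2), use Section 2.1 to turn each query with $s$ strands and at most $4s$ crossings into a plat with $n=2s$ strands and at most $6n$ crossings. The knot is unchanged, and the allowed error is $2^{n/2}=2^s$. ∎

**Corollary 8.** *Statements (a), (b) and (c) of Section 1 hold, for every choice of $0<\epsilon(n)\le1$.*

*Proof.* Since $1<d<2$, we have $\epsilon d^{\,n-1}\le2^n$ and $\epsilon d^{\,n/2-1}\le2^{n/2}$. Exact computation has error $0$. So all three problems are #P-hard by Theorem 7. They are therefore hard for $\mathsf P^{\#\mathsf P}$, which contains BQP and DQC1. ∎

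**Remark 9.** Theorem 7 is consistent with the quantum algorithms of [2, 4], which estimate the Jones polynomial at points such as $t=e^{2\pi i/5}$. There $|g(t)|\approx1.54<d$, so adding trefoils gains nothing against the error. Estimates of Betti numbers also give access to points near $t=-1$, where $g(-1)=3$.

### 4.4 Open questions

**Normalized Betti numbers.** Schmidhuber et al. also ask about errors proportional to the dimension of the chain space. Theorem 7 does not address that regime.

**A fixed number of strands.** Our reduction uses a growing number of strands. On three strands, Khovanov homology can be computed in polynomial time [16]. Przytycki and Silvero conjecture the same for every fixed number [21].

## 5 Conclusion

The three hardness statements of [3] follow from a single classical reduction, whose tools are bubble sort, a count of invariant subsets, and interpolation. The reduction also confirms the expectation in [3] that the two approximation bounds can be strengthened. Neither approximation problem has a polynomial-time quantum algorithm on all inputs unless $\mathsf{BQP}=\mathsf P^{\#\mathsf P}$.
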